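\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Beyond universality in the large deviations of singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study events of probability $e^{-cn^2}$ for the singular values of a real or complex $n\times n$ Gaussian divisible matrix. We find the exponential asymptotics of their joint density and deduce a large deviation principle with an explicit rate function. For an arbitrarily small Gaussian component it holds in a whole neighborhood of the quarter-circle law, among measures of nearly the same support, with no regularity assumed of the target measure. It also holds for all measures on an interval that grows without bound as the non-Gaussian component shrinks. We obtain the exact rate for the smallest singular value to exceed $t\sqrt n$, for small $t$. The kurtosis gives the first correction to the Gaussian rate, and the full rate determines the law of the entries.
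\end{abstract}

\maketitle

\section{Beyond typical events}

Universality theorems say that the spectrum of a large random matrix forgets the law of its entries. Edelman, Guionnet and P\'ech\'e \cite{EGP} asked what it remembers. They showed, for complex Gaussian divisible matrices, that the kurtosis changes the distribution of the smallest singular value by a term of order $1/n$. This effect disappears in the limit. For rare events the entries should matter at leading order, and one would like to know:
\begin{itemize}
\item how unlikely it is that the singular values follow a prescribed atypical law, and
\item which features of the entries this probability depends on.
\end{itemize}

For Gaussian matrices the joint density is explicit, and the first question was answered by Ben Arous and Guionnet \cite{BG} and by Hiai and Petz \cite{HP}. Guionnet and Zeitouni treated the sum of a Gaussian and a deterministic matrix \cite{GZ2}, and proved concentration at speed $n^2$ for independent light-tailed entries \cite{GZ1}. Large deviation principles at slower speeds are known for entries without Gaussian tails \cite{BC,Gr}, for sparse matrices \cite{Au}, and for the largest eigenvalue \cite{GH,CDG}. For dense matrices with light-tailed non-Gaussian entries, identifying the rate at speed $n^2$ is a well-known open problem. We refer to the introductions of \cite{Au,Han}, and to \cite{Formal} for a recent formal approach. In physics, matrix models with Ising entries were argued to agree at high temperature with their spherical versions \cite{CKPR,AHHM}. The formula we prove has the form this suggests.

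In this article we answer both questions for square Gaussian divisible matrices, in two regions of the space of measures. Our first result (Theorem~\ref{thm:density}) is a pointwise estimate. The joint density of the singular values equals the Gaussian one times a factor that, at the exponential scale, depends only on the Hilbert--Schmidt norm. The singular values may form gaps, several bands or clusters. A large deviation principle follows.

Our second result concerns the hard edge, the observable of \cite{EGP}. We compute the probability that the smallest singular value, typically of order $n^{-1/2}$, is of order $n^{1/2}$ (Theorem~\ref{thm:hard}). This event is not convex, and it cannot be produced by a smooth perturbation of the Gaussian potential.

The proof has two parts. A cavity computation treats potentials with a small second derivative. The main step is to pass from these to arbitrary configurations. We run the Gaussian component backward in time from the prescribed spectrum, which makes it smooth. H\"older's inequality gives a quadratic bound on the density around this smooth spectrum, with a poor constant. Over a short time the backward motion is so concentrated that the constant does not matter, and the bound becomes exact.

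We do not obtain a large deviation principle on the space of all measures, and the Gaussian component is essential to our argument.

\section{Discussion and examples}

\subsection{Preliminaries: The Cram\'er transform of the square}

Let $\zeta$ be a standard Gaussian variable and $w$ an independent symmetric variable with $|w|\le\ell$. Our entry law $P$ is the law of $w+a\zeta$, where $a>0$ and $\E w^2+a^2=1$. Its kurtosis is $\gamma=\int x^4dP-3$. For $b<1/(2a^2)$ and $s>0$, put
\[
L(b)=\log\int e^{bx^2}dP,\qquad P^b=e^{bx^2-L(b)}P,\qquad J(s)=\sup_b\{bs-L(b)\}.
\]
Completing the square shows that $P^b$ is again Gaussian divisible:
\begin{equation}\label{eq:tilt}
P^b\text{ is the law of }\kappa w'+\sqrt\kappa\,a\zeta,\qquad \kappa=(1-2ba^2)^{-1},
\end{equation}
where the law of $w'$ is that of $w$ tilted by $e^{b\kappa w^2}$. Every $s>0$ is the variance of $P^b$ for exactly one $b$, and then $J(s)=bs-L(b)$. The function $J$ is analytic, with $J(1)=J'(1)=0$ and $J''(1)=1/(2+\gamma)$. For Gaussian entries it equals $J_{\rm G}(s)=(s-1-\log s)/2$.

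\subsection{Example: Square complex matrices}

Let $M$ be $n\times n$, with independent real and imaginary parts of law $P$. For fixed $x$, the expansion in \cite{EGP} reads
\[
\log\Prob\big(n\sigma_{\min}(M)^2\ge x\big)=-\frac x2-\frac{\gamma x}{4n}+o\Big(\frac1n\Big).
\]
For $x=2t^2n^2$ with $t$ small and fixed, Theorem~\ref{thm:hard} gives
\[
\log\Prob\big(n\sigma_{\min}(M)^2\ge x\big)=-\frac x2+\frac{\gamma x^2}{16n^2}+O(t^6n^2)+o(n^2).
\]
The effect of the kurtosis changes sign between the two regimes. It also changes size: in the second regime it multiplies the probability by an exponential of order $n^2$.

\subsection{Example: Sign matrices}

Let the entries be independent signs, so that $a=0$. Making $pn$ rows repeat other rows costs a factor $2^{-pn^2}$. It puts an atom of mass $p$ at the origin of the singular value distribution, which stays close to the quarter-circle law if $p$ is small. The rate function below is infinite at every measure with an atom. So for discrete entries the formula fails arbitrarily close to the typical law.

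\section{Models and results}

We identify the $n\times n$ matrices over $\R$ ($\beta=1$) or $\mathbb C$ ($\beta=2$) with $\R^N$, $N=\beta n^2$, and write $|X|$ for the Euclidean norm. We consider two random matrices:
\begin{itemize}
\item $M$, whose $N$ real coordinates are independent with law $P$;
\item $V$, whose coordinates are independent standard Gaussians.
\end{itemize}
Let $\|X\|=\lambda_1(X)\ge\dots\ge\lambda_n(X)$ be the singular values of $X/\sqrt{\beta n}$, and let
\[
\nu_X=\frac1{2n}\sum_i\big(\delta_{\lambda_i(X)}+\delta_{-\lambda_i(X)}\big).
\]
All spectral measures below are symmetric. We write $m_2$ for the second moment, so that $m_2(\nu_X)=|X|^2/N$, and $W_p$ for the Wasserstein distances. The semicircle law of variance $s$ is $\sigma_s$, and $\sigma=\sigma_1$ is the limit of $\nu_M$.

Orthogonal ($\beta=1$) or unitary ($\beta=2$) matrices act by left and right multiplication. For a density $\rho$ on $\R^N$, let $\bar\rho$ be its average over this group. The joint density of the singular values is $\bar\rho$ times a Jacobian that does not depend on $\rho$. We call $\rho_P$ the density of $M$, and $\Gamma_t$ that of $\sqrt t\,V$.

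Our two regions are
\begin{align*}
\cK_1&=\{\mu:\ \operatorname{supp}\mu\subset[-2-\delta,2+\delta],\ W_2(\mu,\sigma)\le\delta\},\\
\cK_2&=\{\mu:\ \operatorname{supp}\mu\subset[-c_0a^2/\ell,\ c_0a^2/\ell]\}.
\end{align*}

\begin{theorem}\label{thm:density}
There are $\delta=\delta(P)>0$ and an absolute constant $c_0>0$ such that the following holds. Let $\mu\in\cK_1\cup\cK_2$ have $s=m_2(\mu)>0$, and let $D_n$ be matrices with $W_2(\nu_{D_n},\mu)\to0$. Then
\[
\lim_{n\to\infty}\frac1N\log\frac{\bar\rho_P(D_n)}{\Gamma_1(D_n)}=J_{\rm G}(s)-J(s).
\]
\end{theorem}

Let $\Sigma(\mu)=\iint\log|x-y|\,d\mu\,d\mu$, and define
\[
I(\mu)=J(m_2(\mu))+\tfrac12\log m_2(\mu)-\Sigma(\mu)-\tfrac14,\qquad I(\delta_0)=+\infty .
\]

\begin{corollary}\label{cor:ldp}
For $j=1,2$ and every Borel set $\mathcal B\subset\cK_j$,
\[
-\inf_{\mathcal B^\circ}I\le\liminf_{n}\frac1N\log\Prob(\nu_M\in\mathcal B)\le\limsup_{n}\frac1N\log\Prob(\nu_M\in\mathcal B)\le-\inf_{\overline{\mathcal B}}I .
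\]
Interior and closure are taken in the weak topology, among symmetric probability measures on the interval that defines $\cK_j$.
\end{corollary}

\subsection*{Note}
The region $\cK_2$ is not local. For any $r$, if $\ell\le c_0a^2/r$, then $\nu_M$ conditioned on $\|M\|\le r$ satisfies a complete large deviation principle.

\medskip
The corollary constrains the largest singular value. The next theorem removes this constraint for linear statistics of small variation, however steep. For even $f$ we set
\[
H_f(X)=N\int f\,d\nu_X .
\]

\begin{theorem}\label{thm:laplace}
There is $\varepsilon=\varepsilon(P)>0$ such that, for every even continuous $f$ with total variation at most $\varepsilon$ on $[0,\infty)$,
\[
\lim_{n\to\infty}\frac1N\log\E\, e^{H_f(M)}=\sup_{\mu\in\cK_1}\{\mu(f)-I(\mu)\}.
\]
\end{theorem}

\begin{theorem}\label{thm:hard}
There is $t_0=t_0(P)>0$ such that, for $0<t\le t_0$,
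\[
\lim_{n\to\infty}\frac1N\log\Prob\big(\sigma_{\min}(M)\ge t\sqrt{\beta n}\big)=-R(t),\qquad
R(t)=\inf_{s>t^2}\Big\{J(s)+\frac12\log\frac s{s-t^2}\Big\}.
\]
As $t\to0$,
\[
R(t)=\frac{t^2}2-\frac{\gamma t^4}8+O(t^6).
\]
Moreover, the restriction of $R$ to $(0,t_0]$ determines $P$.
\end{theorem}

\subsection*{Note}
The rate is parametrized explicitly by $s=L'(b)$, $t^2=2bs^2/(1+2bs)$ and $R=bs-L(b)+\frac12\log(1+2bs)$, for small $b>0$. For Gaussian entries this is $R(t)=t^2/2$.

\section{Singular values of Gaussian matrices}

\subsection{Known results}

The squares $y_i=\lambda_i(\sqrt s\,V)^2$ have joint density proportional to
\begin{equation}\label{eq:laguerre}
\prod_{i<j}|y_i-y_j|^\beta\prod_iy_i^{\beta/2-1}e^{-\beta ny_i/(2s)} .
\end{equation}
The measure $\nu_V$ satisfies a large deviation principle at speed $N$, in the weak topology, with good rate function $I_{\rm G}(\mu)=m_2(\mu)/2-\Sigma(\mu)-3/4$; see \cite{BG,HP}. The lower bound is proved by placing the singular values next to the quantiles of $\mu$. It therefore persists under the extra condition $\|V\|\le r$ when $\mu$ is supported in $[-r,r]$. Note that $I=I_{\rm G}+(J-J_{\rm G})\circ m_2$.

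If $\nu_{D_n}\to\mu$ in $W_2$, then $\nu_{D_n+\sqrt tV}$ converges in $W_2$, in probability, to the free convolution $\mu\boxplus\sigma_t$; see \cite{Be,DS}.

Put $d(X,Y)=W_2(\nu_X,\nu_Y)$. By the Hoffman--Wielandt inequality, $\sqrt N\,d(X,Y)$ is the Euclidean distance between the orbits of $X$ and $Y$. For even $f,\phi\in C^2$, the usual formulas for derivatives of a trace give
\begin{equation}\label{eq:calc}
\|\nabla^2H_f\|_{\rm op}\le\|f''\|_\infty,\qquad\langle\nabla H_f,\nabla H_\phi\rangle=N\nu_X(f'\phi').
\end{equation}

\subsection{Equilibrium measures}

Let $U$ be even, with $\frac12\le U''\le2$. An \emph{equilibrium measure} of $U$ is a symmetric probability measure $\nu$, with finite second moment and bounded density, such that
\[
2\,\mathrm{p.v.}\!\int\frac{d\nu(y)}{x-y}=U'(x)\qquad\nu\text{-a.e.}
\]
One exists by classical potential theory \cite{ST}.

\begin{lemma}\label{lem:eq}
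Let $\nu,\tilde\nu$ be equilibrium measures of $U,\tilde U$. Then
\[
\nu(xU')=1,\qquad W_2(\nu,\tilde\nu)\le2\|U'-\tilde U'\|_{L^2(\nu)} .
\]
Moreover, a symmetric probability measure $\nu$ with finite second moment is the equilibrium measure of $U$ if $g(z)=\int(z-x)^{-1}d\nu(x)$ satisfies
\begin{equation}\label{eq:loop}
g(z)^2=\int\frac{U'(x)}{z-x}\,d\nu(x),\qquad\Im z>0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $T[x,y]=(T(x)-T(y))/(x-y)$. Truncated Hilbert transforms converge in $L^2$. By monotone convergence, every nondecreasing $T\in L^2(\nu)$ therefore satisfies $\nu(TU')=\iint T[x,y]\,d\nu\,d\nu$. The choice $T(x)=x$ gives the first identity. Now let $T$ be the monotone map from $\nu$ to $\tilde\nu$, and apply the same formula to $T^{-1}$ under $\tilde\nu$. We get
\[
\int(U'-\tilde U'\circ T)(T-x)\,d\nu=\iint\Big(T[x,y]+\frac1{T[x,y]}-2\Big)d\nu\,d\nu\ge0 .
\]
Together with $\tilde U''\ge\frac12$, this gives the bound on $W_2$.

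Finally, \eqref{eq:loop} implies $|g(z)^2-U'(\Re z)g(z)|\le2$, hence $(\Im g)^2\le2$. So $\nu$ has a bounded density. The imaginary part of the boundary value of \eqref{eq:loop} is the required equation.
\end{proof}

We call $\nu$ \emph{$\varepsilon$-regular} if $m_2(\nu)=1$ and $\nu$ is the equilibrium measure of $x^2/2-f$, for an even $f\in C^2$ such that $\|f''\|_\infty\le\varepsilon$ and $f''$ vanishes at infinity.

\subsection{Regularity of the Gaussian bridge}

For compactly supported $\mu$ with $m_2(\mu)=1$, and $0<s<1$, define
\[
\mu^{[s]}=(\sqrt s\cdot\mu)\boxplus\sigma_{1-s},
\]
where $\sqrt s\cdot\mu$ is the dilation of $\mu$. This is the limiting spectrum at time $s$, divided by $\sqrt s$, of a Brownian bridge from $0$ to a matrix with spectrum $\mu$.

\begin{lemma}\label{lem:bridge}
Let $s_k\to s\in[0,1)$. Suppose the measures $\sqrt{s_k}\cdot\mu_k$ converge weakly to $\sigma_s$ (with $\sigma_0=\delta_0$) and are supported in $[-r,r]$, where $r<1+s$. Then $\mu_k^{[s_k]}$ is $\varepsilon_k$-regular with $\varepsilon_k\to0$, and $W_\infty(\mu_k^{[s_k]},\sigma)\to0$.
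\end{lemma}

\begin{proof}
Put $t_k=1-s_k$, $\pi_k=\sqrt{s_k}\cdot\mu_k$, and $F_k(u,v)=\int((u-y)^2+v)^{-1}d\pi_k(y)$. We use Biane's description of $\pi_k\boxplus\sigma_{t_k}$ \cite{Bi}. Let $v_k(u)=\inf\{v\ge0:F_k(u,v)\le1/t_k\}$, and
\[
\psi_k(u)=u+t_k\int\frac{u-y}{(u-y)^2+v_k(u)}\,d\pi_k(y).
\]
Then $\psi_k$ is a homeomorphism of $\R$. At the point $\psi_k(u)$ the free convolution has density $\sqrt{v_k(u)}/(\pi t_k)$ and Hilbert transform $(\psi_k(u)-u)/t_k$.

For the limit $\sigma_s$ and $|u|\le1+s$, we have
\[
v(u)=(1-s)^2\Big(1-\frac{u^2}{(1+s)^2}\Big),\qquad\psi(u)=\frac{2u}{1+s}.
\]
Continue these formulas to a slightly larger interval. Since $r<1+s$, the graph of $v$ is a compact subset of the open set where $(u-y)^2+v>0$ for all $|y|\le r$. On that set $F_k$ converges locally uniformly with all its derivatives, and $\partial_vF_k<0$. By the implicit function theorem, the solution of $F_k(u,\cdot)=1/t_k$ converges to $v$ in $C^1$. It is positive exactly on an interval $(-u_k,u_k)$, with $u_k\to1+s$. For $|u|\ge u_k$ we have $v_k=0$, because $F_k(u,0)$ decreases in $|u|$ when $|u|>r$. Also $\psi_k-\psi\to0$ in $C^1([-u_k,u_k])$.

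Thus the support of $\mu_k^{[s_k]}$ is an interval converging to $[-2,2]$. Together with weak convergence, this gives convergence in $W_\infty$. On the support, twice the Hilbert transform is $2(x-\psi_k^{-1}(x))/t_k=x-f_k'(x)$, with $f_k''\to0$ uniformly. Extend $f_k''$ to an even, continuous, compactly supported function with the same supremum.
\end{proof}

\section{Smooth deformations of Gaussian divisible ensembles}

Let $\cP_K$ be the set of laws of $w+a\zeta$ with $a>0$, $w$ symmetric and $|w|\le Ka$. In this section $P\in\cP_K$ has variance one. We prove the following.

\begin{proposition}\label{prop:smooth}
There is $\varepsilon(K)>0$ with the following property. Let $\nu$ be $\varepsilon$-regular, with $\varepsilon\le\varepsilon(K)$ and associated function $f$. Then
\[
\log\E\, e^{H_f(M)}=\log\E\, e^{H_f(V)}+o(N),
\]
and under the law of $M$ or of $V$ tilted by $e^{H_f}$, we have $W_2(\nu_X,\nu)\to0$ in probability.
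\end{proposition}

\subsection{Reminder on concentration}

\begin{lemma}\label{lem:conc}
There are $\varepsilon_0,\theta_0,C>0$, depending only on $K$, such that the following holds. Let $H:\R^m\to\R$ satisfy $\|\nabla^2H\|_{\rm op}\le\varepsilon_0$, and let $Q\propto e^HP^{\otimes m}$.
\begin{enumerate}
\item[(i)] $\Var_Q\phi\le C\,\E_Q|\nabla\phi|^2$ for all $\phi$.
\item[(ii)] If $\varrho$ is the distance to a nonempty closed set, then $\log\E_Qe^{\theta_0\varrho^2}\le-C\log\E_Qe^{-2\theta_0\varrho^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is Helffer's argument, as presented in \cite{Le}. We may mollify $H$. Write $Q=e^{-\Psi}dx$. The logarithm of the density of $P$ is $-x^2/(2a^2)$ plus a Lipschitz function. A Lipschitz function is the sum of a bounded function and one with a small second derivative. By the Bakry--\'Emery and Holley--Stroock criteria, all one-dimensional conditional laws of $Q$ have a spectral gap at least $\lambda(K)>0$. For the generator $\mathcal L=\Delta-\nabla\Psi\cdot\nabla$, Bochner's formula gives
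\[
\E(\mathcal L\phi)^2\ge\sum_i\E\big[(\partial_i^2\phi)^2+\partial_i^2\Psi\,(\partial_i\phi)^2\big]-2\varepsilon_0\E|\nabla\phi|^2\ge(\lambda-2\varepsilon_0)\,\E|\nabla\phi|^2 .
\]
This is equivalent to a spectral gap $\lambda-2\varepsilon_0$.

(ii) We use the Lasry--Lions regularization \cite{LL}, $F(x)=\sup_y\{\varrho(y)^2-2|x-y|^2\}$. It satisfies $\varrho^2\le F\le2\varrho^2$, and $F+2|x|^2$ is convex. Also $F-2|x|^2$ is concave, being the supremum over $y$ of the jointly concave function $(\varrho(y)^2-|y|^2)-|y-2x|^2$. So $\|\nabla^2F\|_{\rm op}\le4$ and $|\nabla F|^2\le8F$.

After decreasing $\varepsilon_0$, part (i) applies to $Q$ tilted by $e^{\theta F}$ for $|\theta|\le\theta_0$. The mean $m(\theta)$ of $F$ under this tilt then satisfies $0\le m'\le8Cm$. Hence
\[
\log\E e^{\theta_0F}\le\theta_0m(\theta_0)\le C'\theta_0m(-\theta_0)\le-C'\log\E e^{-\theta_0F}.\qedhere
\]
\end{proof}

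We will use (ii) in this form: if $\varrho^2=o(N)$ with probability $e^{-o(N)}$, then $\E e^{\theta_0\varrho^2}=e^{o(N)}$.

\subsection{Bilinear forms of independent vectors}

The link between concentration and the central limit theorem for inner products appears in \cite{JLV}. Appell polynomials are used to study cumulants and Poincar\'e constants in \cite{BK,BKL}.

\begin{lemma}\label{lem:clt}
Let $x_1,x_2,x_3$ be independent centered vectors of dimension $O(n)$, with Poincar\'e constants at most $C$. Consider finitely many variables $n^{-1/2}\langle x_i,Bx_j\rangle$, with $i\ne j$ and $\|B\|_{\rm op}\le C$. Each of their joint moments is given by Wick's formula up to an error $O(n^{-1/2})$, uniformly. Variables belonging to different pairs $\{i,j\}$ are uncorrelated.
\end{lemma}

\begin{proof}
For one of the vectors $x$, define the Appell tensors by
\[
\frac{e^{\langle t,x\rangle}}{\E e^{\langle t,x\rangle}}=\sum_r\frac{\langle A_r(x),t^{\otimes r}\rangle}{r!}.
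\]
For a symmetric tensor $T$ and $r\ge1$, the polynomial $\langle A_r,T\rangle$ is centered, and its $i$th derivative is $r\langle A_{r-1},T(i,\cdot)\rangle$. Iterating the Poincar\'e inequality gives $\E\langle A_r,T\rangle^2\le C_r|T|^2$. The cumulant tensor of order $r+1$ is $\E[x\otimes A_r]$. Each of its $O(n)$ slices thus has bounded norm, so its Hilbert--Schmidt norm is $O(\sqrt n)$.

Expand a moment of order $k$ in cumulants. Each term is $n^{-k/2}$ times a full contraction of $p\le k$ cumulant tensors through the matrices $B$. No tensor is contracted with itself, because $i\ne j$. By the Cauchy--Schwarz inequality the term is $O(n^{(p-k)/2})$. If $p=k$, all the cumulants are covariances, and the contraction is a product of traces over cycles of length at least two. Each trace is $O(n)$. Only the terms in which every cycle has length two survive, and these are the Wick pairings. The last assertion follows from independence and centering.
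\end{proof}

\subsection{The loop equation}

We first take potentials of the form
\begin{equation}\label{eq:logs}
f(x)=\frac{b_0x^2}2+\Re\sum_{l=1}^kc_l\big(\log(z_l-x)+\log(z_l+x)\big),\qquad\Im z_l>0 .
\end{equation}
Let $Q$ be the law of $M$ tilted by $e^{H_f}$.

\begin{proposition}\label{prop:cavity}
Let $f$ be as in \eqref{eq:logs}, with $\|f''\|_\infty\le\varepsilon$ small in terms of $K$. Every subsequence has a further subsequence along which $\nu_X$ converges in $W_2$, in $Q$-probability, to a deterministic measure $\nu$. With $s=m_2(\nu)$ and $b=\nu(xf')/(2s)$, the law $P^b$ has variance $s$, and $\nu$ is the equilibrium measure of $(1/s+2b)x^2/2-f$.
\end{proposition}

\begin{proof}
The term $b_0x^2/2$ amounts to replacing $P$ by $P^{b_0/2}$, which does not change the conclusion. So we take $b_0=0$ and allow $P$ to have variance $1+O(\varepsilon)$.

The law $Q$ is invariant under permutations of rows and of columns. It is also invariant under multiplying a row or a column by $-1$, or by $\sqrt{-1}$ when $\beta=2$. By Lemma~\ref{lem:conc}, along a subsequence $\nu_X$ converges weakly to a deterministic $\nu$, and $|X|^2/N$ converges to a constant $s\ge m_2(\nu)$. Let $g$ be the Stieltjes transform of $\nu$. Fix a test function $\phi(x)=\Re\, c(\log(z-x)+\log(z+x))$. We include $z$ among the $z_l$, with coefficient zero.

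\smallskip\noindent\emph{Step 1: Removing one row and two columns.}
Let $\Xi$ be the $2n\times2n$ Hermitian matrix with off-diagonal blocks $X/\sqrt\beta$ and $X^*/\sqrt\beta$. Put $G(z)=(z-\Xi/\sqrt n)^{-1}$. Label by $1$ the index of a row of $X$, and by $2,3$ the indices of two columns. Let $Y$ be the minor of $\Xi$ without these indices, $G_Y$ its resolvent, and $\xi_1,\xi_2,\xi_3$ the removed columns of $\Xi$, restricted to the indices of $Y$. The $3\times3$ corner of $G$ is $S^{-1}$, where
\[
S_{ii}=z-\frac{\xi_i^*G_Y\xi_i}n,\qquad S_{ij}=-\frac{v_{ij}}{\sqrt n},\qquad v_{ij}=\Xi_{ij}+u_{ij},\qquad u_{ij}=\frac{\xi_i^*G_Y\xi_j}{\sqrt n}.
\]
We have $\Im S\ge\Im z$. Up to a function of $Y$, $H_f$ equals $\beta n\Re\sum_lc_l\Tr\log S(z_l)$.

Define a decoupled law $\tilde Q$ as follows. The minor $Y$ has the same law as under $Q$. Given $Y$, the Hamiltonian is $\beta n\Re\sum_lc_l\sum_i\log S_{ii}(z_l)$. Then the $\xi_i$ are conditionally independent, and the entries $\Xi_{12},\Xi_{13}$ are independent of everything else and untilted. Up to a constant, the Hamiltonian of $\xi_i$ is $H_f$ with all other removed entries set to zero. So $\xi_i$ is centered and satisfies Lemma~\ref{lem:conc}(i). We have $dQ/d\tilde Q=e^{\mathcal I}/Z(Y)$, where
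\[
\mathcal I=\beta n\Re\sum_lc_l\Big(\Tr\log S(z_l)-\sum_i\log S_{ii}(z_l)\Big).
\]
When the $v_{ij}$ are bounded, Taylor's formula gives
\begin{equation}\label{eq:int}
\mathcal I=-\beta\Re\sum_lc_l\sum_{i<j}\frac{v_{ij}v_{ji}}{S_{ii}S_{jj}}(z_l)+O(n^{-1/2}).
\end{equation}

\smallskip\noindent\emph{Step 2: The limit under $Q$.}
Under $\tilde Q$, the $v_{ij}$ have bounded second moments. Under $Q$, each $\sqrt n\,G_{ij}$ is a Lipschitz function of $X$. By symmetry it is centered if $i\ne j$, while $\E G_{ii}\to g$. Hence $S_{ii}\to1/g$, and the $v_{ij}$ are tight. So $\mathcal I$ is tight under both laws. Since $Z(Y)=\E_{\tilde Q}[e^{\mathcal I}|Y]$ and $1/Z(Y)=\E_Q[e^{-\mathcal I}|Y]$, the variable $\log Z(Y)$ is tight too. The two laws are therefore mutually contiguous, and $S_{ii}\to1/g$ under both.

Let $\mathbf v_{ij}$ be the real vector formed by all the $v_{ij}(z_l)$ and $v_{ji}(z_l)$, and define $\mathbf u_{ij}$ in the same way. By \eqref{eq:int},
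\[
\mathcal I=\sum_{i<j}q_f(\mathbf v_{ij})+o(1),\qquad q_f(\mathbf v_{ij})=-\beta\Re\sum_lc_l\,g(z_l)^2v_{ij}(z_l)v_{ji}(z_l).
\]
Let $\omega$ consist of $Z(Y)$ and the conditional covariances of the $\mathbf u_{ij}$ under $\tilde Q$. Pass to a subsequence along which everything converges in law. By Lemma~\ref{lem:clt}, in the limit under $\tilde Q$ the $\mathbf u_{ij}$ are independent centered Gaussian vectors given $\omega$.

Le Cam's third lemma now gives the limit under $Q$. Given $\omega$, the pairs $(1,2)$ and $(1,3)$ are independent and have the same law. For either pair, let $x\in\R^\beta$ be the entry of $X$ and write $\mathbf v=Tx+\mathbf u$, with $T$ linear. This law is proportional to
\[
e^{q_f(Tx+\mathbf u)}\,P^{\otimes\beta}(dx)\,\mathcal N_\omega(d\mathbf u),
\]
where $\mathcal N_\omega$ is a centered Gaussian measure.

\smallskip\noindent\emph{Step 3: A Gaussian identity.}
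Integrating over $\mathbf u$ gives the exponential of a quadratic polynomial in $x$. By symmetry, it is a multiple of $e^{b|x|^2}$ for some $b=b(\omega)$. So the coordinates of $x$ are independent with law $P^b$, of some variance $s(\omega)$.

Let $\partial$ be the derivative in the first coordinate $x^1$ at fixed $\mathbf u$. Put $h=\partial q_f$ and $k=\partial q_\phi$, both linear in $\mathbf v$. Given $(x,\omega)$, the vector $\mathbf v$ is Gaussian, with mean linear in $x$ and covariance independent of $x$. Differentiating under the integral sign gives
\[
\E[h|x,\omega]=2bx^1,\qquad\partial\,\E[k|x,\omega]=\partial k+\Cov(k,h|x,\omega)=:\alpha .
\]
Hence $\E[x^1k|\omega]=\alpha s(\omega)$ and $\E[kh|\omega]=\alpha-\partial k+2b\alpha s(\omega)$. It follows that
\begin{equation}\label{eq:ibp}
\partial k+\E[kh|\omega]=\Big(\frac1{s(\omega)}+2b\Big)\E[x^1k|\omega],\qquad\E[x^1h|\omega]=2bs(\omega).
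\end{equation}
Here $\partial k=-2\Re\, c\,g(z)^2$ is deterministic.

\smallskip\noindent\emph{Step 4: Conclusion.}
Since $\sqrt n\,G_{ij}=g^2v_{ij}+o(1)$, the variables $h$ and $k$ are the limits of $\partial H_f/\partial x^1$ and $\partial H_\phi/\partial x^1$. These derivatives are centered and Lipschitz by \eqref{eq:calc}, so all their moments are bounded.

By the Poincar\'e inequality, the average of $x^1\,\partial H_\phi/\partial x^1$ over the $n$ entries of a row has variance $O(1/n)$. By exchangeability, its values at the pairs $(1,2)$ and $(1,3)$ are asymptotically uncorrelated. In the limit these values are independent and identically distributed given $\omega$. So $\E[x^1k|\omega]$ is deterministic. The same argument applies to $(x^1)^2$ and $x^1h$. Thus $s(\omega)=s$, and $b$ is deterministic.

Averaging over all coordinates and using \eqref{eq:calc}, we get
\[
\E[x^1k]=\nu(x\phi'),\qquad\E[kh]=\nu(\phi'f'),\qquad2bs=\nu(xf').
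\]
In particular $b=O(\varepsilon)$, so $s=1+O(\varepsilon)$. Since $c$ and $z$ are arbitrary, \eqref{eq:ibp} is \eqref{eq:loop} with $U=(1/s+2b)x^2/2-f$. By Lemma~\ref{lem:eq}, $\nu$ is the equilibrium measure of $U$, and $(1/s+2b)\,m_2(\nu)=1+2bs$. Hence $m_2(\nu)=s$, and the convergence holds in $W_2$.
\end{proof}

\subsection{The free energy}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
We first prove convergence of the spectrum for a slightly larger class. Let $f$ be even, with $\|f''\|_\infty\le C\varepsilon$ and with $f''$ having a limit at infinity. Suppose that the equilibrium measure $\nu$ of $x^2/2-f$ has $m_2(\nu)=1$. Then $\nu(xf')=0$ by Lemma~\ref{lem:eq}.

For any $\eta>0$ there is $\tilde f$ of the form \eqref{eq:logs} with $\|f''-\tilde f''\|_\infty\le\eta$. Indeed, a finite symmetric signed measure that annihilates the second derivatives of all the logarithmic terms has zero Stieltjes transform. Let $(\tilde\nu,s,b)$ be a limit given by Proposition~\ref{prop:cavity} for $\tilde f$. Since $P^b$ has variance $s$, we have $|s-1|\le C|b|$. Lemma~\ref{lem:eq} and the definition of $b$ give
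\[
W_2(\tilde\nu,\nu)\le C(|b|+\eta),\qquad|b|\le C\big|\tilde\nu(x\tilde f')-\nu(xf')\big|\le C\varepsilon W_2(\tilde\nu,\nu)+C\eta .
\]
For small $\varepsilon$, this yields $W_2(\tilde\nu,\nu)\le C\eta$.

Now interpolate linearly between $\tilde f$ and $f$, and let $\psi$ be even with $\psi''$ bounded. The derivative of $\E\nu_X(\psi)$ along the interpolation is $\Cov(\nu_X(\psi),H_{f-\tilde f})$, which is $O(\eta)$ by the Poincar\'e inequality. Letting $\eta\to0$, we find that $\nu_X\to\nu$ in $W_2$, in probability, under the tilt by $e^{H_f}$. This applies to $V$ as well as to $M$.

Let now $f$ be as in the statement. For $\theta\in[0,1]$ and $c$ near $1$, let $\nu_{c,\theta}$ be the equilibrium measure of $cx^2/2-\theta f$. By Lemma~\ref{lem:eq}, it has second moment one exactly when $c=1+\theta\nu_{c,\theta}(xf')$. The right side is a contraction in $c$ and is Lipschitz in $\theta$. So there is a unique Lipschitz solution $c(\theta)=1+O(\varepsilon)$, and $c(0)=c(1)=1$.

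Put $f_\theta=\theta f+(1-c(\theta))x^2/2$, which belongs to the class just treated. For almost every $\theta$,
\[
\frac{d}{d\theta}\frac1N\log\E\, e^{H_{f_\theta}(M)}\longrightarrow\nu_{c(\theta),\theta}(f)-\frac{c'(\theta)}2 .
\]
The convergence is bounded, and the limit is the same for $V$. Integrating over $\theta$ completes the proof.
\end{proof}

\section{The joint density of Gaussian divisible ensembles}

\subsection{Comparison of densities on an orbit}

\begin{lemma}\label{lem:compare}
Let $|X_*|=O(\sqrt N)$. Let $\rho_0$ be an invariant probability density with $|\nabla\log\rho_0(X)|\le C|X|$, under which $d(X,X_*)\to0$ in probability. If $\rho$ is a probability density with $|\nabla\log\rho(X)|\le C(|X|+r)$, where $r\ge\sqrt N$, then
\[
\log\bar\rho(X_*)\le\log\rho_0(X_*)+o(1)\,r\sqrt N,
\]
uniformly in $\rho$ and $r$. If also $r=O(\sqrt N)$ and $d(X,X_*)\to0$ in probability under $\rho$, then $\log\bar\rho(X_*)=\log\rho_0(X_*)+o(N)$.
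\end{lemma}

\begin{proof}
Choose $\eta_n\to0$ so that $B=\{d(X,X_*)\le\eta_n\}$ has $\rho_0$-probability at least $1/2$. The average $\bar\rho$ inherits the gradient bound. So $\log(\bar\rho/\rho_0)$ oscillates by $O(\eta_nr\sqrt N)$ on $B$. Integrate over $B$ and use $\rho(B)\le1$. In the second case we can also arrange that $\rho(B)\ge1/2$.
\end{proof}

\subsection{The main estimate}

Let $p_t(A,Y)=\int\Gamma_t(A-o\cdot Y)\,do$ be the heat kernel averaged over the group. It is symmetric, and invariant in each variable. If $M=W_0+\sqrt\tau\,V$ with independent terms, then
\[
\bar\rho_P(D)=\E\,p_\tau(W_0,D).
\]

\begin{proposition}\label{prop:main}
For each $K$ there are $\theta,\varepsilon_1,c_1>0$ with the following property. Let $W_0$ have independent coordinates with a law in $\cP_K$ of variance $s_0$. Suppose that $s_0<s_1<1$ and
\begin{equation}\label{eq:times}
s_0s_1(1-s_1)\le c_1(s_1-s_0)^2 .
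\end{equation}
Let $m_2(\mu)=1$, and suppose that $\mu^{[s_0]}$ and $\mu^{[s_1]}$ are $\varepsilon$-regular, with $\varepsilon\le\varepsilon_1$. Let $\nu_{D_n}\to\mu$ in $W_2$, put $\tau=1-s_0$, and let $A_*$ be the diagonal matrix whose normalized singular values are the quantiles of $\sqrt{s_0}\cdot\mu^{[s_0]}$.

Then there is an invariant function $\Phi$, with $\|\nabla^2\Phi\|_{\rm op}\le2\varepsilon/s_0$, such that
\begin{gather}
\log\frac{p_\tau(A,D_n)}{\Gamma_1(D_n)}\le\Phi(A)+\frac\theta{s_0}Nd(A,A_*)^2+o(N)\quad\text{uniformly in }A,\label{eq:a}\\
\log\E\exp\Big\{\Phi(W_0)+\frac{2\theta}{s_0}Nd(W_0,A_*)^2\Big\}=o(N).\label{eq:b}
\end{gather}
Moreover,
\begin{equation}\label{eq:c}
\log\E\,p_\tau(W_0,D_n)=\log\Gamma_1(D_n)+o(N).
\end{equation}
\end{proposition}

\begin{proof}
Take $\theta=\min(1,\theta_0/2)$ and $c_1=\theta/16$. Take $\varepsilon_1\le1/4$ small enough for Lemma~\ref{lem:conc} and Proposition~\ref{prop:smooth}, which we apply after rescaling to variance one. Put $\tau_1=s_1-s_0$ and $\tau_2=1-s_1$. Let $Y_*$ be the diagonal matrix of quantiles of $\sqrt{s_1}\cdot\mu^{[s_1]}$.

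\smallskip\noindent\emph{Step 1: Two smooth reference laws.}
For $i=0,1$, let $f_i$ be associated with $\mu^{[s_i]}$. Put $H_i(X)=H_{f_i}(X/\sqrt{s_i})+\text{const}$, with the constant chosen so that $\rho_i=\Gamma_{s_i}e^{H_i}$ is a probability density. By Proposition~\ref{prop:smooth}, $\rho_0$ concentrates at the orbit of $A_*$, and $\rho_1$ at that of $Y_*$. Define
\[
\Phi(A)=\log\E\, e^{H_1(A+\sqrt{\tau_1}V)} .
\]
Its Hessian is the mean of $\nabla^2H_1$ plus the covariance of $\nabla H_1$, under the tilted Gaussian law. That law has Poincar\'e constant at most $2\tau_1$. So $\|\nabla^2\Phi\|_{\rm op}\le2\varepsilon/s_1$.

Apply Proposition~\ref{prop:smooth} to $W_0$, and to $W_0+\sqrt{\tau_1}V$, whose coordinates also have a law in $\cP_K$. It gives
\begin{equation}\label{eq:mass}
\log\Prob\big(d(W_0,A_*)\le\eta_n\big)=-H_0(A_*)+o(N),\qquad\log\E\, e^{\Phi(W_0)}=o(N),
\end{equation}
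provided $\eta_n\to0$ slowly enough.

\smallskip\noindent\emph{Step 2: Bounds in each variable separately.}
Let $q(A,Y)=p_{\tau_1}(A,Y)/\Gamma_{s_1}(Y)$. For fixed $Y$, the function $A\mapsto\Gamma_{s_0}(A)q(A,Y)$ is the averaged density of the backward step
\begin{equation}\label{eq:back}
\frac{s_0}{s_1}Y+\sqrt{\frac{s_0\tau_1}{s_1}}\,V .
\end{equation}
For $Y=Y_*$ this matrix concentrates at the orbit of $A_*$, by the semigroup property of free convolution. The same is true when $Y$ has law $\rho_1$, and then the density of \eqref{eq:back} is $\Gamma_{s_0}e^\Phi$. Comparing these densities with $\rho_0$ by Lemma~\ref{lem:compare}, we obtain
\begin{gather}
\Phi(A_*)=H_0(A_*)+o(N),\qquad\log q(A_*,Y_*)=H_0(A_*)+o(N),\label{eq:equal}\\
\log q(A_*,Y)\le\Phi(A_*)+o(1)(N+|Y|^2)\quad\text{for all }Y.\label{eq:inY}
\end{gather}
Comparing the probability density $Y\mapsto\Gamma_{\tau_1}(Y-A)e^{H_1(Y)-\Phi(A)}$ with $\rho_1$ at $Y_*$ gives
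\begin{equation}\label{eq:inA}
\log q(A,Y_*)\le\Phi(A)+o(1)(N+|A|^2)\quad\text{for all }A.
\end{equation}

By \eqref{eq:mass} and \eqref{eq:equal}, the law of $W_0$ tilted by $e^\Phi$ gives probability $e^{-o(N)}$ to $\{d(W_0,A_*)\le\eta_n\}$. Lemma~\ref{lem:conc}(ii) then yields \eqref{eq:b}.

\smallskip\noindent\emph{Step 3: A joint bound.}
By invariance, we may take $A=A_*+\alpha$ and $Y=Y_*+\chi$ diagonal and ordered. Then $|\alpha|^2=Nd(A,A_*)^2$ and $|\chi|^2=Nd(Y,Y_*)^2$. We have
\[
\log q(A,Y)=\log\int e^{\langle A,o\cdot Y\rangle/\tau_1}do-\frac{|A|^2}{2\tau_1}-\frac{s_0|Y|^2}{2\tau_1s_1}+\text{const}.
\]
Let $r=\min\{1/2,\ \theta\tau_1/(8s_0)\}$, $A'=A_*+\alpha/(1-r)$ and $Y'=Y_*+\chi/r$. Then
\[
\langle A,o\cdot Y\rangle\le(1-r)\langle A',o\cdot Y_*\rangle+r\langle A_*,o\cdot Y'\rangle+|\alpha||\chi| .
\]
H\"older's inequality gives
\[
\log q(A,Y)\le(1-r)\log q(A',Y_*)+r\log q(A_*,Y')+\frac{|\alpha||\chi|}{\tau_1}+\frac{r|\alpha|^2}{\tau_1}+\frac{s_0|\chi|^2}{2r\tau_1s_1}.
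\]
Insert \eqref{eq:inY} and \eqref{eq:inA}, and use the two bounds
\[
(1-r)\Phi(A')+r\Phi(A_*)\le\Phi(A)+\frac{r|\alpha|^2}{\tau_1},\qquad\frac{|\alpha||\chi|}{\tau_1}\le\frac{\theta|\alpha|^2}{4s_0}+\frac{s_0|\chi|^2}{\theta\tau_1^2}.
\]
The first of these follows from the bound on $\nabla^2\Phi$. For large $n$ we obtain, uniformly in $A$ and $Y$,
\begin{equation}\label{eq:joint}
\log q(A,Y)\le\Phi(A)+\frac\theta{s_0}Nd(A,A_*)^2+\frac{7s_0}{\theta\tau_1^2}Nd(Y,Y_*)^2+o(N).
\end{equation}

\smallskip\noindent\emph{Step 4: The last Gaussian step.}
By the semigroup property of the heat kernel,
\begin{equation}\label{eq:CK}
\frac{p_\tau(A,D_n)}{\Gamma_1(D_n)}=\E\,q(A,Y),\qquad Y=s_1D_n+\sqrt{s_1\tau_2}\,V .
\end{equation}
This is the only place where $D_n$ enters. The variable $\sqrt N\,d(Y,Y_*)$ has mean $o(\sqrt N)$, and it is a $\sqrt{s_1\tau_2}$-Lipschitz function of $V$. By \eqref{eq:times}, $7s_0s_1\tau_2/(\theta\tau_1^2)<1/2$. Gaussian concentration therefore gives
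\[
\E\exp\Big\{\frac{7s_0}{\theta\tau_1^2}Nd(Y,Y_*)^2\Big\}=e^{o(N)} .
\]
With \eqref{eq:joint}, this proves \eqref{eq:a}.

The upper bound in \eqref{eq:c} follows from \eqref{eq:a} and \eqref{eq:b}. For the lower bound, put $A=W_0$ in \eqref{eq:CK} and restrict to $d(W_0,A_*)\le\eta_n$ and $d(Y,Y_*)\le\eta_n$. On this event $\log q(W_0,Y)=H_0(A_*)+o(N)$, by \eqref{eq:equal} and the bound $|\nabla\log q|\le C(|A|+|Y|)$. By \eqref{eq:mass}, the event has probability $e^{-H_0(A_*)+o(N)}$.
\end{proof}

\subsection{The role of the second moment}\label{sec:second}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Choose $b$ so that $P^b$ has variance $s$. Then $\rho_P(X)=e^{-b|X|^2+NL(b)}\rho_{P^b}(X)$, and
\[
\frac1N\log\frac{\Gamma_s(D_n)}{\Gamma_1(D_n)}\to J_{\rm G}(s).
\]
So it suffices to show that $\bar\rho_{P^b}(D_n)=\Gamma_s(D_n)e^{o(N)}$. Divide all matrices by $\sqrt s$, and mark the resulting objects with a tilde. The claim becomes \eqref{eq:c} for $\tilde\mu$. We check the hypotheses of Proposition~\ref{prop:main} in the two regions.

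\smallskip\noindent\emph{The region $\cK_1$.}
Write $M=W_0+\sqrt\tau\,V$ with $\tau=a^2/2$, and put $s_0=1-\tau$. Let
\[
\kappa=(1-2b\tau)^{-1},\qquad\vartheta=\kappa/\sqrt s,\qquad\tilde\tau=\kappa\tau/s .
\]
Completing the square gives, for all $A$,
\begin{equation}\label{eq:rescale}
p_\tau(A,D_n)=e^{-NJ(s)+o(N)}\,\Gamma_s(D_n)\ \frac{e^{b\kappa|A|^2}}{\E e^{b\kappa|W_0|^2}}\ \frac{p_{\tilde\tau}(\vartheta A,\tilde D_n)}{\Gamma_1(\tilde D_n)} .
\end{equation}
Let $\tilde W_0$ be $\vartheta W_0$ under the tilt by $e^{b\kappa|W_0|^2}$. Its coordinates have variance $\tilde s_0=1-\tilde\tau$. As $\delta\to0$ we have $b=O(\delta)$ and $\tilde s_0\to s_0$, and by \eqref{eq:tilt} their law lies in $\cP_K$ with $K=2\ell/a$.

Fix $s_1$ so close to $1$ that \eqref{eq:times} holds strictly. Take $\delta$ so small that $\sqrt{s_i}\,(2+2\delta)<1+s_i$ for $i=0,1$. By Lemma~\ref{lem:bridge}, after decreasing $\delta$, the measures $\tilde\mu^{[\tilde s_0]}$ and $\tilde\mu^{[s_1]}$ are $\varepsilon_1$-regular for every $\mu\in\cK_1$. So Proposition~\ref{prop:main} applies.

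The same lemma gives a fact that we will need later. With $\delta$ now fixed,
\begin{equation}\label{eq:limit}
\mu\to\sigma\text{ in }\cK_1\quad\Longrightarrow\quad b\to0,\quad\|\nabla^2\Phi\|_{\rm op}\to0,\quad W_\infty(\tilde\mu^{[\tilde s_0]},\sigma)\to0,
\end{equation}
the bound on $\nabla^2\Phi$ being uniform in $n$.

\smallskip\noindent\emph{The region $\cK_2$.}
We may assume $\ell>0$. By \eqref{eq:tilt}, with $\kappa=(1-2ba^2)^{-1}$, the rescaled law is that of $\tilde w+\tilde a\zeta$, where $|\tilde w|\le\tilde\ell=\kappa\ell/\sqrt s$. Also $s\ge\kappa a^2$. Let $\tilde r\ge1$ be the radius of the support of $\tilde\mu$. Then
\[
\tilde\ell\,\tilde r\le\frac{\kappa\ell}s\cdot\frac{c_0a^2}\ell\le c_0 .
\]
For small $c_0$ we have $\tilde\ell<\tilde a$. Let the coordinates of $W_0$ have the law of $\tilde w+\tilde\ell\zeta$. This law is in $\cP_1$, and $s_0\le2\tilde\ell^2$. Take $s_1=K_1\tilde\ell^2$, where $K_1$ is an absolute constant so large that \eqref{eq:times} holds. Then $\sqrt{s_i}\,\tilde r\le\sqrt{K_1}\,c_0$ for $i=0,1$. By Lemma~\ref{lem:bridge} with $s=0$, both measures are $\varepsilon_1$-regular if $c_0$ is a small enough absolute constant.
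\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ldp}]
By compactness, the convergence in Theorem~\ref{thm:density} is uniform over matrices with $\nu_D\in\cK_j$ and $m_2(\nu_D)\ge s_*$, for any $s_*>0$. On $\cK_j$ the second moment is weakly continuous. Also $\Prob(m_2(\nu_M)\le s_*)\le e^{-NJ(s_*)}$ for $s_*<1$, and $J(s_*)\to\infty$ as $s_*\to0$. Both bounds now follow from the Gaussian ones, since $I=I_{\rm G}+(J-J_{\rm G})\circ m_2$.
\end{proof}

\section{The hard edge of Gaussian divisible ensembles}

\subsection{Removing the constraint on the largest singular value}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
The lower bound follows from Theorem~\ref{thm:density} and the Gaussian lower bound near each $\mu\in\cK_1$. For the upper bound we may assume $f(0)=0$, so that $|H_f|\le\varepsilon N$. By interlacing,
\begin{equation}\label{eq:rank}
|H_f(X)-H_f(X')|\le\varepsilon\beta n\operatorname{rank}(X-X').
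\end{equation}
Write $M=W_0+\sqrt\tau\,V$ with $\tau=a^2/2$, as in Section~\ref{sec:second}. For $0\le u<\tau$, put
\[
\Psi_u(X)=\log\E\, e^{H_f(X+\sqrt{\tau-u}\,V)} .
\]
These functions also satisfy \eqref{eq:rank}, and $\E e^{H_f(M)}=\E e^{\Psi_0(W_0)}$. We will choose a small $\delta_2<\delta/2$, and then $\varepsilon$ small in terms of $\delta_2$.

\smallskip\noindent\emph{Step 1: Clipping $W_0$.}
Let $S$ be the diagonal matrix of quantiles of $\sigma_{s_0}$. By Lemma~\ref{lem:conc}(ii),
\[
\Prob(d(W_0,S)>\delta_2)\le e^{-c\delta_2^2N+o(N)} .
\]
So we may restrict to $d(W_0,S)\le\delta_2$ once $2\varepsilon<c\delta_2^2$.

For a matrix $A$, let $A^c$ have the same singular vectors, with $\lambda_i(A^c)$ the point of $[\lambda_i(S)-\delta/2,\ \lambda_i(S)+\delta/2]$ nearest to $\lambda_i(A)$. Let $k(A)$ be the number of singular values that move. Then $d(A^c,S)\le d(A,S)$, and
\begin{equation}\label{eq:clip}
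\Psi_0(A)\le\Psi_0(A^c)+\varepsilon\beta n\,k(A).
\end{equation}

\smallskip\noindent\emph{Step 2: The tilt creates no outliers.}
We have $\nabla^2\Psi_u\ge-1/(\tau-u)$. If $e$ has rank one and $|e|=1$, then \eqref{eq:rank} gives
\[
r\langle\nabla\Psi_u,e\rangle-\frac{r^2}{2(\tau-u)}\le\varepsilon\beta n\qquad\text{for all }r\in\R .
\]
In our normalization, this says that $\|\nabla\Psi_u\|\le\sqrt{2\varepsilon/(\tau-u)}$.

The law of $A^c+\sqrt\tau\,V$ tilted by $e^{H_f}$ is the law at time $\tau$ of the Doob transform
\[
dX_u=dB_u+\nabla\Psi_u(X_u)\,du,\qquad X_0=A^c,
\]
where $B$ is a standard Brownian motion. Hence $\|X_\tau-A^c-B_\tau\|\le2\sqrt{2\varepsilon\tau}$, which is less than $\delta_2$ for small $\varepsilon$.

Let $S'$ have the singular values of $S$ and the singular vectors of $A^c$, so that $\|A^c-S'\|\le\delta/2$. Then $\nu_{S'+B_\tau}\to\sigma$ in $W_2$, in probability, uniformly in $A$. Put $\cK'=\{\mu\in\cK_1:W_2(\mu,\sigma)\le2\delta_2\}$. By Weyl's inequality, there is $\eta_n\to0$ such that, whenever $d(A,S)\le\delta_2$, the matrix $X_\tau$ lies with probability at least $1/2$ in
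\[
\mathcal V_n=\{D:\ W_2(\nu_D,\cK')\le\eta_n\}.
\]
In other words,
\begin{equation}\label{eq:local}
e^{\Psi_0(A^c)}\le2\int_{\mathcal V_n}e^{H_f(D)}\,p_\tau(A^c,D)\,dD .
\end{equation}

\smallskip\noindent\emph{Step 3: Clipping costs nothing.}
We claim that, if $\nu_{D_n}\to\mu\in\cK'$ in $W_2$ and $s=m_2(\mu)$, then
\begin{equation}\label{eq:claim}
\E\big[p_\tau(W_0^c,D_n)\,e^{\varepsilon\beta n\,k(W_0)}\big]\le\Gamma_s(D_n)\,e^{-NJ(s)+o(N)} .
\end{equation}
Use \eqref{eq:rescale} with $A=W_0^c$, and then \eqref{eq:a}. Put $B_*=A_*/\vartheta$. By \eqref{eq:limit}, for small $\delta_2$ we have $|\lambda_i(B_*)-\lambda_i(S)|\le\delta/4$ for all $i$. Clipping therefore moves each singular value toward that of $B_*$, so $d(A^c,B_*)\le d(A,B_*)$. Each singular value that moves is at distance at least $\delta/4$ from that of $B_*$. Hence
\[
\frac1n\sum_{i\text{ moved}}\big(1+\lambda_i(A)^2+\lambda_i(A^c)^2\big)\le C_\delta\,d(A,B_*)^2 .
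\]
On diagonal matrices $\Phi$ is even in each entry, so $|\partial\Phi/\partial X_{ii}|\le\|\nabla^2\Phi\|_{\rm op}|X_{ii}|$. It follows that
\[
\Phi(\vartheta A^c)-\Phi(\vartheta A)+b\kappa(|A^c|^2-|A|^2)+\varepsilon\beta n\,k(A)\le C_\delta'\big(\|\nabla^2\Phi\|_{\rm op}+|b|+\varepsilon\big)Nd(\vartheta A,A_*)^2 .
\]
By \eqref{eq:limit}, the coefficient on the right is at most $\theta/\tilde s_0$ when $\delta_2$ and $\varepsilon$ are small. The claim now follows from \eqref{eq:b}, applied to $\tilde W_0$.

By compactness of $\cK'$, the bound \eqref{eq:claim} is uniform over $D\in\mathcal V_n$, with $s=m_2(\nu_D)$. Combining it with \eqref{eq:clip} and \eqref{eq:local}, we get
\[
\E\, e^{H_f(M)}\le e^{o(N)}\,\E\Big[e^{H_f(V)+N(J_{\rm G}-J)(m_2(\nu_V))};\ V\in\mathcal V_n\Big].
\]
Cover $\cK'$ by finitely many small $W_2$-balls and apply the Gaussian upper bound to each. The right side is then at most $\exp\{N\sup_{\cK'}(\mu(f)-I(\mu))+o(N)\}$.
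\end{proof}

\subsection{The smallest singular value and the fourth moment}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume $\delta\le1/10$. For $s$ near $1$ and small $t$, put $s'=s-t^2$. Let $\mu_{s,t}$ be the symmetric law of $\pm\sqrt{t^2+y^2}$, where $y$ has law $\sigma_{s'}$. For a symmetric measure, $\Sigma$ is half the logarithmic energy of the law of the square. Therefore
\[
m_2(\mu_{s,t})=s,\qquad\Sigma(\mu_{s,t})=\Sigma(\sigma_{s'})=\tfrac12\log s'-\tfrac14,\qquad I(\mu_{s,t})=J(s)+\tfrac12\log\frac s{s'} .
\]

\smallskip\noindent\emph{Upper bound.}
Take $f(x)=-4\sqrt{(t^2-x^2)_+}$. Its total variation on $[0,\infty)$ is $4t$, and $\Prob(\lambda_n(M)\ge t)\le\E e^{H_f(M)}$. By Theorem~\ref{thm:laplace}, it suffices to show that every $\mu\in\cK_1$ with $m_2(\mu)=s$ satisfies
\begin{equation}\label{eq:pot}
\Sigma(\mu)+\mu(f)\le\Sigma(\mu_{s,t}).
\end{equation}
Let
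\[
u(x)=2\int\log|x-y|\,d\mu_{s,t}(y)=2\int\log\big|\sqrt{x^2-t^2}-y\big|\,d\sigma_{s'}(y).
\]
For $|x|\ge t$, the Euler--Lagrange conditions for the semicircle law give $u(x)\le(x^2-t^2)/(2s')+u(t)$, with equality on the support of $\mu_{s,t}$. For $|x|<t$, put $r=\sqrt{t^2-x^2}$. The Stieltjes transform of $\sigma_{s'}$ is bounded by $1/\sqrt{s'}$, so $u(x)\le u(t)+2r/\sqrt{s'}$. For small $t$ we have $2r/\sqrt{s'}+r^2/(2s')\le4r$. Thus $u+f-x^2/(2s')$ attains its maximum on the support of $\mu_{s,t}$, where it is constant. Concavity of $\Sigma$ gives $\Sigma(\mu)\le\Sigma(\mu_{s,t})+\int u\,d(\mu-\mu_{s,t})$. Since the second moments agree, \eqref{eq:pot} follows.

\smallskip\noindent\emph{Lower bound.}
Let $s$ attain the infimum defining $R(t)$. Since $J(s)\le R(t)=O(t^2)$, we have $s=1+O(t)$. So $\mu_{s,t}\in\cK_1$ for small $t$.

In \eqref{eq:laguerre} with variance $s'$, shift every $y_i$ by $t^2$. This multiplies the density by
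\[
e^{-Nt^2/(2s')}\prod_i(1+t^2/y_i)^{\beta/2-1}.
\]
The product is $e^{O(n\log n)}$ on the event $\min_iy_i\ge n^{-4}$, whose probability tends to one \cite{Ed}. Hence, for some $\eta_n\to0$, the set $\{\lambda_n(D)\ge t,\ W_2(\nu_D,\mu_{s,t})\le\eta_n\}$ has $\Gamma_{s'}$-probability at least $e^{-Nt^2/(2s')-o(N)}$. On this set, Theorem~\ref{thm:density} gives
\[
\frac1N\log\frac{\bar\rho_P(D)}{\Gamma_{s'}(D)}=-J(s)-\frac12\log\frac s{s'}+\frac{t^2}{2s'}+o(1).
\]
Multiplying the two estimates proves the lower bound.

\smallskip\noindent\emph{Dependence on $P$.}
The minimizer solves $J'(s)=t^2/(2s(s-t^2))$. Since $J''(1)=1/(2+\gamma)>0$, it is an analytic function of $t^2$, and
\[
s(t)=1+\frac{2+\gamma}2\,t^2+O(t^4).
\]
Substituting gives
\[
R(t)=\frac{(2+\gamma)t^4}8+\frac{t^2}2-\frac{(2+\gamma)t^4}4+\frac{t^4}4+O(t^6)=\frac{t^2}2-\frac{\gamma t^4}8+O(t^6).
\]
Finally, $R'(t)=t/(s(t)-t^2)$. So $R$ determines $s(t)$, and hence the values of $J$ on an interval. By analyticity it determines $J$, then $L$, then the law of $x^2$ under $P$. Since $P$ is symmetric, it determines $P$.
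\end{proof}

\end{document}
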